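\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\allowdisplaybreaks

\title{Rigidity of the Couette Flow beyond Separation\\ for the Stationary Triple-Deck Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iyer and Maekawa proved that the Couette flow is the only stationary solution of the Triple-Deck equations in a small scale invariant neighborhood of itself. We prove rigidity in two classes of large solutions, both of which admit reversed flow and any number of separation bubbles. In the first class the velocity changes sign at most once on each vertical line, and the wall shear is bounded below by a universal negative constant. In the second class the backflow may be arbitrarily strong, and the velocity is log-concave in a layer above the dividing streamline. In both cases we show that a nontrivial solution would have positive pressure drag, which the pressure-displacement relation forbids.
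\end{abstract}

\section{Introduction}

We study the stationary Triple-Deck system on $\R^2_+=\R\times\R_+$, where $\R_+=(0,\infty)$:
\begin{subequations}\label{TD}
\begin{align}
& U\p_xU+V\p_yU-\p_y^2U+\p_xP=0,\qquad \p_xU+\p_yV=0,\\
& [U,V]|_{y=0}=0,\qquad \lim_{y\to\infty}(U-y)=A(x),\qquad \lim_{x\to\pm\infty}(U-y)=0,\\
& P=|\p_x|A. \label{PD}
\end{align}
\end{subequations}
The unknowns are the velocity $[U,V]$, the pressure $P=P(x)$ and the displacement $A$. The system has no forcing and no inflow data, and it is solved by the Couette flow $[U,V,A]=[y,0,0]$. We ask whether it has any other solution.

\subsection{Overview of earlier work}

Under an adverse pressure gradient, solutions of the stationary Prandtl equations can break down at a separation point; see Dalibard and Masmoudi \cite{DM} and Shen, Wang and Zhang \cite{SWZ}. The Triple-Deck model, which goes back to Stewartson \cite{St} and Messiter \cite{Mes}, lets the pressure respond to the layer through \eqref{PD}, and is used to describe flows that separate and reattach. Meyer \cite{Meyer} pointed out that the resulting problem is homogeneous, and raised the question of its nontrivial solutions. For the time dependent system we refer to \cite{IV,DGV,GVIM}.

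The work closest to ours is that of Iyer and Maekawa \cite{IM}. They showed that an $L^2$ strong solution (Definition \ref{def:sol} below) is the Couette flow when four scale invariant quantities are small, one of them being $\|\p_yU-1\|_{L^\infty}$. They left global rigidity as an open problem. Dong, Wang, Wu and Zhang \cite{DWWZ} then constructed solutions over small roughness in a strip of large finite height, and obtained local uniqueness of the Couette flow in that setting.

Both results are perturbative, so they do not reach flows in which $U$ changes sign. For such flows the first equation of \eqref{TD} is forward parabolic where $U>0$ and backward parabolic where $U<0$. Mixed-type problems of this kind have been studied near given background profiles by Iyer and Masmoudi \cite{IMas} and by Dalibard, Marbach and Rax \cite{DMR}. Our aim is to prove rigidity in the presence of reversed flow, with no background profile.

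\subsection{Main Results}

Write $U=y+u$ and $\omega=\p_yu$. We use the class of solutions introduced in \cite{IM}.

\begin{definition}\label{def:sol}
A pair $[\omega,A]$ is an \emph{$L^2$ strong solution} if the following hold.

(i) $A$ is bounded and continuous, $\p_xA\in H^{7/6}(\R)$, and $\omega$ belongs to the closure of $C_0^\infty(\overline{\R^2_+})$ in the norm
\[
\|f\|_{L^\infty_xL^1_y}+\|\p_yf\|_{L^6_xL^2_y}+\|\p_y^2f\|_{L^2}+\|y(\p_xf-\p_xA\,\p_yf)\|_{L^2}.
\]

(ii) Put $u=\int_0^y\omega$, $U=y+u$, $V=-\p_x\int_0^yu$ and $P=|\p_x|A$. Then $\int_0^\infty\omega\,dy=A$, and for all $\varphi\in C_0^\infty(\overline{\R^2_+})$,
\[
\iint_{\R^2_+}\big((U\p_x\omega+V\p_y\omega)\varphi+\p_y\omega\,\p_y\varphi\big)\,dx\,dy=\int_\R P\,\p_x\varphi(\cdot,0)\,dx.
\]
\end{definition}

The stream function, the total vorticity and the wall shear are
\[
\psi=\int_0^yU\,dy',\qquad \Omega=\p_yU=1+\omega,\qquad \tau=\Omega|_{y=0}.
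\]
The Couette flow has $\tau\equiv1$, and $\tau<0$ signals backflow at the wall. Our first result allows $\tau$ to become negative.

\begin{theorem}\label{thm:1}
There is a universal constant $c_0>0$ with the following property. Let $[\omega,A]$ be an $L^2$ strong solution. Assume that for each $x$ there is $y_0(x)\ge0$ such that
\begin{equation}\label{single}
U(x,y)<0\ \text{ for }0<y<y_0(x),\qquad U(x,y)>0\ \text{ for }y>y_0(x).
\end{equation}
If $\tau\ge-c_0$ almost everywhere, then $[\omega,A]=[0,0]$.
\end{theorem}

The second result puts no lower bound on $\tau$ and no restriction on the number of sign changes of $U$.

\begin{definition}\label{def:h}
A continuous function $h:\R\to[0,\infty)$ is a \emph{dividing streamline} of the solution if
\begin{itemize}
\item $\psi(x,h(x))=0$, and $\psi(x,y)>0$ for $y>h(x)$;
\item $U(x,y)>0$ for $y\ge h(x)$ whenever $h(x)>0$.
\end{itemize}
The components $I$ of $\{h>0\}$ are the \emph{separation intervals}, and $\{x\in I,\ 0<y<h(x)\}$ is the \emph{bubble} over $I$.
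\end{definition}

When $h(x)>0$, let $y_*(x)\in(h(x),\infty]$ be the first critical point of $U^2/\psi$ above the bubble, that is,
\[
y_*(x)=\inf\{y>h(x):\ 2\psi\,\p_yU\ge U^2\}.
\]

\begin{theorem}\label{thm:2}
Let $[\omega,A]$ be an $L^2$ strong solution with a dividing streamline $h$. Assume that for almost every $x$ with $h(x)>0$ we have $\tau(x)<\frac13$ and
\begin{equation}\label{logconc}
U\p_y^2U\le(\p_yU)^2\qquad\text{for }h(x)<y<y_*(x).
\end{equation}
Then $[\omega,A]=[0,0]$.
\end{theorem}

\begin{remark}
(i) If $\|\omega\|_{L^\infty}<1$, then $U>0$ and Theorem \ref{thm:1} applies with $y_0\equiv0$. So it contains the theorem of \cite{IM}. More generally, both theorems contain the case of attached flows, in which there is no bubble. That case needs only Sections \ref{sec:pre} and \ref{sec:drag}.

(ii) All the hypotheses are invariant under the scaling $\omega\mapsto\omega(\lambda^3x,\lambda y)$ considered in \cite{IM}. They do not bound the vorticity from above, nor the pressure, nor the number, length or height of the bubbles.

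(iii) In Theorem \ref{thm:2} the only condition on the interior of a bubble is $\tau<\frac13$. It is automatic if the flow next to the wall is reversed, and it also admits secondary eddies. Condition \eqref{logconc} says that $U$ is log-concave in $y$. It holds for concave profiles. It also holds for the standard local model of backflow, $U=\tau y+\frac12qy^2$ with arbitrary $\tau<0<q$, for which $(\p_yU)^2-U\p_y^2U=\tau^2+qU$.

(iv) We do not prove that every $L^2$ strong solution is trivial. The theorems do not cover, for example, an overhanging dividing streamline, or a bubble with strong backflow for which \eqref{logconc} fails. The constant $c_0$ is effective but small, and we do not compute it.
\end{remark}

The proofs rest on three observations.

\medskip
(1) \emph{A drag identity with a singular weight.} By \eqref{PD}, the pressure drag $\int P\,\p_xA\,dx$ vanishes. This is d'Alembert's paradox. On the other hand, testing the momentum equation with $U/\sqrt{2\psi}-1$ expresses the drag as
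\[
\int(1-\tau-\cN)\,dx,\qquad \cN=\int_h^\infty\frac{U\p_y^2U}{\sqrt{2\psi}}\,dy .
\]
Where $h=0$ the integrand is nonnegative. Deriving constraints on a boundary layer by integrating along streamlines is a classical idea of Batchelor \cite{Bat} and Wood \cite{Wood}; see also Drivas, Iyer and Nguyen \cite{DIN}.

\medskip
(2) \emph{Log-concavity above a bubble.} Over a bubble the weight is singular on the curve $y=h$, where $U\ne0$, and the argument for $h=0$ breaks down. A second integration by parts, \eqref{ibp2}, removes the singular boundary term and gives the sharp bound $\cN\le\frac23$ under \eqref{logconc}. That condition is the concavity of $U$ as a function of $\psi$. At constant pressure $U(x,\psi)$ solves the porous medium equation, for which this is the notion of concavity studied by B\'enilan and V\'azquez \cite{BV}.

\medskip
(3) \emph{Weak backflow cannot close a bubble quickly.} Without \eqref{logconc} there is no pointwise bound for $\cN$, and we have to use the equation. We show that a bubble with $\Omega\ge-c_0$ persists over a long distance at nearly constant pressure. The main tool is a convex function of the vorticity and the Bernoulli head, whose flux is almost monotone across both the forward and the backward region. With this persistence we can cut off the singular weight at a scale chosen by a stopping rule, and bound $\cN$ on average.

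\medskip
Section \ref{sec:pre} collects the basic properties of strong solutions. Section \ref{sec:drag} contains the drag identity and the pointwise bounds, and Section \ref{sec:weak} treats bubbles with weak backflow. The theorems are proved in Section \ref{sec:proof}. Two technical lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:pre}

Throughout, $[\omega,A]$ is an $L^2$ strong solution. Subscripts $x,y,\psi$ denote derivatives, and
\[
q=P_x,\qquad H=\tfrac12U^2+P,\qquad T=U\p_x+V\p_y .
\]

\subsection{Properties of strong solutions}

\begin{lemma}\label{lem:reg}
{\rm(i)} The map $x\mapsto\omega(x,\cdot)$ is continuous into $L^1(\R_+)$ and tends to $0$ as $|x|\to\infty$. The functions $U,\psi,A,P$ are continuous, and $\|u(x,\cdot)\|_{L^\infty}$, $A(x)$, $P(x)$ tend to $0$ as $|x|\to\infty$. Moreover, $\int_\R A_xP\,dx=0$.

{\rm(ii)} We have $\omega\in L^6_xL^\infty_y$ and $\omega_y\in L^3_xL^\infty_y$. For almost every $x$, $\omega(x,\cdot)\in H^2(\R_+)$. There is $\gamma\in L^2(\R)$ with $|V|\le(1+y)\gamma(x)$.

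{\rm(iii)} Almost everywhere,
\begin{equation}\label{transport}
T\psi=0,\qquad TU=U_{yy}-q,\qquad TH=UU_{yy},\qquad T\Omega=\Omega_{yy}.
\end{equation}

{\rm(iv)} Let $F=F(\psi,U,H,\Omega)$ be of class $C^1$, with $F$ and $\nabla F$ growing at most quadratically in $\Omega$, locally uniformly in the other variables. Then for $Y>0$, in the sense of distributions in $x$,
\begin{equation}\label{flux}
\frac{d}{dx}\int_0^YUF\,dy+(VF)|_{y=Y}=\int_0^YTF\,dy,
\end{equation}
where $TF$ is computed from \eqref{transport} by the chain rule. The same holds if $F$ is multiplied by the indicator function of a region near whose boundary $F$ vanishes.
\end{lemma}

\begin{lemma}\label{lem:min}
If $c\ge0$ and $\tau\ge-c$ almost everywhere, then $\Omega\ge-c$ almost everywhere.
\end{lemma}

The proofs are given in Appendices \ref{app:A} and \ref{app:B}.

\subsection{The von Mises variables}

By a \emph{branch} over a compact rectangle $J\times[\psi_1,\psi_2]$ we mean a continuous function $y(x,\psi)$ which inverts $y\mapsto\psi(x,y)$, and along which $U\neq0$ for $\psi_1<\psi<\psi_2$. On a branch we regard $U,H,\Omega$ as functions of $(x,\psi)$. Then $U\,dy=d\psi$ and $H_\psi=\Omega$.

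\begin{lemma}\label{lem:comp}
On a branch with $U>0$, the map $x\mapsto H(x,\cdot)$ is absolutely continuous into $C[\psi_1,\psi_2]$, and for almost every $x$,
\begin{equation}\label{mises}
H_x=U_{yy}=UH_{\psi\psi}\qquad(\psi_1<\psi<\psi_2).
\end{equation}
If $\bar H$ is smooth, $\bar H_x\ge U\bar H_{\psi\psi}$, and $H\le\bar H$ on the left, top and bottom sides of the rectangle, then $H\le\bar H$ in the rectangle. The same is true with the inequalities reversed. On a branch with $U<0$, \eqref{mises} still holds, and the comparison principle holds with the direction of $x$ reversed.
\end{lemma}

\begin{proof}
Apply \eqref{flux} on the branch with $F=g(\psi)H$ and $g\in C_0^\infty(\psi_1,\psi_2)$. This gives $\frac{d}{dx}\int gH\,d\psi=\int gU_{yy}\,d\psi$. Since $U_{yy}\in L^3(J;C[\psi_1,\psi_2])$, the first assertion follows.

The function $\mu(x)=\max_\psi(H-\bar H)$ is absolutely continuous. For almost every $x$, its derivative equals $(H-\bar H)_x$ at any maximum point. If $\mu(x)>0$, that point is interior, so $\mu'(x)\le U(H-\bar H)_{\psi\psi}\le0$. Hence $\mu\le0$. The other cases are identical.
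\end{proof}

From now on we fix $m=\|u\|_{L^\infty}$ and $Y=2m+1$. For $y\ge Y$ we have $U\ge1$ and $\psi\ge y^2/(2Y)$.

\begin{lemma}\label{lem:far}
There is $C$, depending on the solution, such that $|U-\sqrt{2\psi}|\le C/y$ for all $x\in\R$ and $y\ge Y$. In particular, $\sqrt{2\psi}-y\to A$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Since $U^2-2\psi=2(H-\psi-P)$, it suffices to show that $B=H-\psi$ is bounded. From $|u|\le m$ we get $|B|\le C(1+y)$. Let $\psi_0=Y^2/2+mY$. The region $\{\psi\ge\psi_0\}$ lies in $\{y\ge Y\}$, and there $B_x=UB_{\psi\psi}$ and $|B|\le C\sqrt\psi$.

Put $C_0=\sup_x|B(x,\psi_0)|$. Given $\eps>0$, take $M$ so large that $|B(\cdot,M)|\le\eps M$. For $x\ge x_0$ and $\psi_0\le\psi\le M$, the function
\[
C_0+\eps\psi+C_Me^{-(x-x_0)/M^2}(2M^2-\psi^2)
\]
is a supersolution, because $U\ge1$. It dominates $|B|$ at $x=x_0$ for a constant $C_M$ independent of $x_0$. Apply Lemma \ref{lem:comp}, and let $x_0\to-\infty$, then $M\to\infty$, then $\eps\to0$. We obtain $|B|\le C_0$ on $\{\psi\ge\psi_0\}$.
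\end{proof}

\section{The drag identity}\label{sec:drag}

In this section the solution has a dividing streamline $h$. Note that $h<Y$. Set
\[
R=\sqrt{2\psi}\ \text{ for }y>h,\qquad R=0\ \text{ for }y\le h,\qquad s=R_y=U/R\ \text{ for }y>h.
\]
By Lemma \ref{lem:far}, $|s-1|\le Cy^{-2}$ for $y\ge Y$. For almost every $x$ we define
\begin{equation}\label{defN}
\cN=\int_h^\infty sU_{yy}\,dy=(RU_{yy}-\omega)|_{y=Y}-\int_0^YR\,\omega_{yy}\,dy+\int_Y^\infty(s-1)U_{yy}\,dy .
\end{equation}
The first integral is improper, and the second expression shows that it converges and that $\cN\in L^1_{\rm loc}(\R)$. We put
\[
\cD=1-\tau-\cN .
\]

\subsection{Vanishing of the total drag}

\begin{proposition}\label{prop:drag}
We have $\int_{x_1}^{x_2}\cD\,dx\to0$ as $x_1\to-\infty$ and $x_2\to+\infty$.
\end{proposition}

\begin{proof}
For $0<\eps<\frac12$, let $\rho_\eps$ be smooth and nondecreasing, with $\rho_\eps(\psi)=0$ for $\psi\le\eps/2$ and $\rho_\eps(\psi)=\sqrt{2\psi}$ for $\psi\ge\eps$. Then $R_\eps=\rho_\eps(\psi)1_{\{y>h\}}$ converges uniformly to $R$. Put
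\[
F_\eps=\tfrac12\big(U^2\rho_\eps'(\psi)+\rho_\eps(\psi)\big)1_{\{y>h\}}-U,\qquad \cW_\eps(x)=\int_0^\infty UF_\eps\,dy .
\]
The bracket vanishes near the graph of $h$, and $TF_\eps=(\p_yR_\eps-1)(U_{yy}-q)$. For $y\ge Y$ we have $F_\eps=(U-R)^2/(2R)=O(y^{-3})$. So we may send the upper limit in \eqref{flux} to infinity. Using $\int_0^\infty U_{yy}\,dy=1-\tau$ and $\int_0^\infty(\p_yR_\eps-1)\,dy=A$, we find
\[
\cW_\eps'=\int_0^\infty\p_yR_\eps\,U_{yy}\,dy-(1-\tau)-AP_x .
\]
As $\eps\to0$, the integral converges to $\cN$ in $L^1_{\rm loc}(\R)$, by the integration by parts in \eqref{defN}. Another integration by parts shows that $\cW_\eps$ converges uniformly to
\[
\cW=\tfrac12(RU^2)|_{y=Y}+\int_0^Y\big(\tfrac12RU-RU\Omega-U^2\big)dy+\int_Y^\infty\frac{U(U-R)^2}{2R}\,dy .
\]
Hence
\[
\int_{x_1}^{x_2}\cD\,dx=\int_{x_1}^{x_2}A_xP\,dx-\big[\cW+AP\big]_{x_1}^{x_2}.
\]

Now let $|x|\to\infty$. Then $h(x)\le2\|u(x,\cdot)\|_{L^\infty}\to0$. Also $U\to y$ and $R\to y$ locally uniformly in $y$, and $\omega\to0$ in $L^1_y$. The last integrand in $\cW$ is bounded by $Cy^{-2}$. Therefore $\cW\to(\frac12+\frac16-\frac13-\frac13)Y^3=0$, and Lemma \ref{lem:reg}(i) finishes the proof.
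\end{proof}

\subsection{Pointwise bounds}

For $y>h$ we have $U=Rs$, so that $Rs_y=\Omega-s^2$. This gives
\begin{equation}\label{ibp1}
sU_{yy}=\p_y\Phi_1-Rs_y^2,\qquad \Phi_1=s\Omega-\frac{s^3}{3}.
\end{equation}
Where $U>0$, put $t=\Omega/s^2=2\psi\Omega/U^2$. Then we also have
\begin{equation}\label{ibp2}
sU_{yy}=\p_y\Phi_2+(1-t)^2\,\frac{UU_{yy}-\Omega^2}{R},\qquad \Phi_2=\frac{\Omega^2}{s}-\frac{\Omega^3}{3s^3}.
\end{equation}
Indeed, $\p_\Omega\Phi_2=s-s(1-t)^2$ and $s_y\,\p_s\Phi_2=(1-t)^2\Omega^2/R$. Note that $\Phi_1=\Phi_2$ where $t=1$. For almost every $x$, both $\Phi_1$ and $\Phi_2$ tend to $\frac23$ as $y\to\infty$.

\begin{lemma}\label{lem:att}
For almost every $x$ with $h(x)=0$, we have $\tau\ge0$ and
\[
\cD=\tfrac13(1-\sqrt\tau)^2(1+2\sqrt\tau)+\int_0^\infty Rs_y^2\,dy\ge0 .
\]
If $\cD(x)=0$, then $U(x,y)=y$.
\end{lemma}

\begin{proof}
Since $\psi>0$ for $y>0$, we have $\tau\ge0$ and $R/y\to\sqrt\tau$ as $y\to0$. By the mean value theorem there are $y_n\downarrow0$ with $s(y_n)\to\sqrt\tau$, and so $\Phi_1(y_n)\to\frac23\tau^{3/2}$. Integrating \eqref{ibp1} over $(y_n,\infty)$, we get
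\[
\cN=\tfrac23(1-\tau^{3/2})-\int_0^\infty Rs_y^2\,dy,
\]
which is the stated formula. If $\cD=0$, then $s$ is constant. Thus $s\equiv1$, $R=y$ and $U=y$.
\end{proof}

\begin{lemma}\label{lem:lc}
For almost every $x$ with $h(x)>0$,
\[
\cN=\frac23+\int_h^{y_*}(1-t)^2\,\frac{UU_{yy}-\Omega^2}{R}\,dy-\int_{y_*}^\infty Rs_y^2\,dy .
\]
In particular, \eqref{logconc} implies $\cN\le\frac23$.
\end{lemma}

\begin{proof}
As $y\downarrow h$ we have $s\to+\infty$, because $U(x,h)>0$. Hence $\Phi_2\to0$. Integrate \eqref{ibp2} over $(h,y_*)$ and \eqref{ibp1} over $(y_*,\infty)$. If $y_*<\infty$, then $t(y_*)=1$ and the boundary terms at $y_*$ cancel.
\end{proof}

\begin{remark}
The constant $\frac23$ is optimal. It is attained by the profile that equals $U_0e^{(y-h)/(2U_0)}$ until it reaches $2U_0$, and then continues with slope one. Without an assumption on the shape, $\cN$ is not bounded above. Adding to $U_{yy}$ a bump of height $\delta^{-3/4}$ on $(h,h+\delta)$ changes $U_y$ by $O(\delta^{1/4})$, but raises $\cN$ by an amount of order $\delta^{-1/4}$.
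\end{remark}

\section{Bubbles with weak backflow}\label{sec:weak}

In this section $I$ is a bounded separation interval. We assume that \eqref{single} holds for all $x\in I$, and that
\begin{equation}\label{weak}
\Omega\ge-c\ \text{ in }I\times\R_+,\qquad\text{where }0<c\le\tfrac18 .
\end{equation}
By Lemma \ref{lem:reg}(i), this bound holds almost everywhere on \emph{every} vertical line over $I$. The constants $C$ in this section are universal. Our goal is the following estimate.

\begin{proposition}\label{prop:weak}
There is a universal $c_0\in(0,\frac18]$ such that $\int_I\cN\,dx\le\frac34|I|$ if $c\le c_0$.
\end{proposition}

Let $Q(x)=-\min_y\psi(x,y)$. This function is continuous and bounded, positive on $I$, and zero at the endpoints of $I$. For $x\in I$, the stream function decreases from $0$ to $-Q$ on the \emph{lower branch} $0<y<y_0$. It then increases from $-Q$ to $\infty$ on the \emph{upper branch} $y>y_0$. We mark the values on these branches by the superscripts $-$ and $+$. Since $U^-(x,0)=0$, \eqref{weak} gives
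\begin{equation}\label{slow}
\p_\psi(U^\pm)^2\ge-2c,\qquad (U^-)^2\le2c|\psi| .
\end{equation}
Thus the lower branch is slow. We measure how far the fast part of the upper branch reaches into the bubble by
\begin{equation}\label{deflambda}
\lambda(x)=\max\big\{\phi\in[0,Q(x)]:\ U^+(x,-\phi)^2\ge\phi\big\}.
\end{equation}
By the continuity of $U$ and $\psi$, the function $\lambda$ is upper semicontinuous on $I$. Since $U(x,h(x))>0$, it has a positive lower bound on each compact subset of $I$.

\subsection{Persistence of the bubble}

\begin{lemma}\label{lem:pers}
For each $N\ge1$ there is $c(N)\in(0,\frac18]$ such that the following holds if $c\le c(N)$. For every $x_0\in I$, the interval $J=[x_0,x_0+N\lambda(x_0)^{3/2}]$ is contained in $I$, and
\[
|P-P(x_0)|\le c\,\lambda(x_0)\qquad\text{on }J .
\]
\end{lemma}

\begin{proof}
The proof uses only \eqref{transport} and its consequences \eqref{flux} and \eqref{mises}. These are unchanged if we add a constant to $P$. They are also unchanged if we divide $x$ by $\lambda^{3/2}$, $y$ and $U$ by $\lambda^{1/2}$, and $\psi$ and $P$ by $\lambda$, which preserves $\Omega$. So we may assume that $P(x_0)=0$ and $\lambda(x_0)=1$. Then $Q(x_0)>1$, and by \eqref{slow},
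\begin{equation}\label{fast}
H^+(x_0,\psi)\ge\tfrac12-c\qquad\text{for }-1\le\psi\le0 .
\end{equation}

Let $x_1\in(x_0,x_0+N]$ be such that $Q\ge\frac13$ on $[x_0,x_1]$. This interval lies in $I$. We shall show that, for small $c$,
\begin{equation}\label{boot}
|P|\le\tfrac c2\quad\text{and}\quad Q>\tfrac12\qquad\text{on }[x_0,x_1].
\end{equation}
By the continuity of $Q$ we can then take $x_1=x_0+N$, and the lemma follows.

\medskip
\emph{Step 1: the pressure.} We use a barrier argument of Kruzhkov \cite{Kr}. Let $\delta$ be the oscillation of $P$ on $[x_0,x_1]$. For $-\frac14\le\psi\le0$, \eqref{slow} gives
\[
|U^-|\le\sqrt c,\qquad P\le H^-\le P+\tfrac c4 .
\]
Fix $x'\in[x_0,x_1]$, and for $x_0\le x\le x'$ set
\[
\beta=\delta\big(64(\psi+\tfrac18)^2+128\sqrt c\,(x'-x)\big).
\]
Then $-\beta_x\ge|U^-|\beta_{\psi\psi}$, and $\beta\ge\delta$ at $\psi=-\frac14$ and at $\psi=0$. Lemma \ref{lem:comp}, applied backward from $x'$, yields
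\[
P(x')-\beta\le H^-\le P(x')+\tfrac c4+\beta .
\]
At $\psi=-\frac18$ this implies $|P(x)-P(x')|\le\frac c4+128\sqrt c\,N\delta$. Hence $\delta\le\frac c2$ if $256\sqrt c\,N\le1$.

\medskip
\emph{Step 2: an almost monotone flux.} Put $\eps=\sqrt c$ and $\theta(r)=(r-1)_+^2$. Fix $\chi\in C_0^\infty(-1,-\frac12)$ with $\int\chi^2=1$, and define
\[
z=1-\frac{\Omega+c}{\eps}-\theta\Big(\frac H\eps\Big),\qquad E(x)=\int_0^\infty\chi(\psi)^2\,z_+^2\,U\,dy .
\]
The function $E$ is continuous, since $z_+^2$ is Lipschitz in $\Omega\ge-c$. From \eqref{transport} and $H_y=U\Omega$ we obtain
\[
Tz=z_{yy}+e,\qquad e=\frac{\theta'\,\Omega^2}{\eps}+\frac{\theta''\,U^2\Omega^2}{\eps^2}.
\]
On $\{z>0\}$ we have $z\le1$, $|\Omega|\le\eps$ and $H<2\eps$. By Step 1, $U^2\le5\eps$ there, and so $e\le12\eps$. Moreover, $e=0$ unless $H\ge\eps$, in which case $U^2\ge\eps$. Therefore
\[
e\le12\sqrt\eps\,|U|,\qquad U^2\le\sqrt{5\eps}\,|U|\qquad\text{on }\{z>0\}.
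\]
By \eqref{flux} and an integration by parts,
\begin{align*}
E'&=\int_{\{z>0\}}\big(-2\chi^2z_y^2-4\chi\chi'Uzz_y+2\chi^2ze\big)\,dy\\
&\le\int_{\{z>0\}}\big(2\chi'^2U^2+2\chi^2e\big)\,dy\le C\sqrt\eps\int_0^\infty(\chi'^2+\chi^2)\,|U|\,dy\le C\sqrt\eps .
\end{align*}
In the last step we used that $|U|\,dy=|d\psi|$ and that there are only two branches.

\medskip
\emph{Step 3: the flux is negative.} At $x=x_0$ the upper branch does not contribute to $E$, because \eqref{fast} gives $H^+\ge2\eps$ for small $c$. On the lower branch we have $H^-\le c\le\eps$ for $-1\le\psi\le0$. Hence $z_+^2\ge2z-1=1-2(\Omega^-+c)/\eps$ there. The function $\Omega^-+c$ is nonnegative, and
\[
\int_{-1}^0(\Omega^-+c)\,d\psi=H^-(x_0,0)-H^-(x_0,-1)+c\le c .
\]
Since $U<0$ on the lower branch, we conclude that $E(x_0)\le-1+C\sqrt c$.

By Step 2, $E\le-1+C\sqrt c+CNc^{1/4}<0$ on $[x_0,x_1]$ when $c$ is small in terms of $N$. So $\psi(x,\cdot)$ takes values in the support of $\chi$, which means that $Q(x)>\frac12$. This proves \eqref{boot}.
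\end{proof}

\subsection{Estimate of $\cN$}

\begin{lemma}\label{lem:cap}
Let $K\ge18$, $\Lambda>0$ and $\ell=\sqrt{K\Lambda}$. Suppose that $\lambda\le\Lambda$ on $[a,b]\subset I$, and put
\[
M(x)=\ell^{-1}\max_{0\le\psi\le\ell^2/2}U^+(x,\psi).
\]
Then, with a universal constant $C_1$,
\begin{equation}\label{capest}
\int_a^b\cN\,dx\le\Big(\frac23+\frac{C_1}{\sqrt K}\Big)(b-a)-\frac1{15}\int_a^bM^3\,dx+\ell^3\Big(\frac{M(b)^2}{4}+2\Big)+\frac\ell2\big(P(b)-P(a)\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,-2]$ and $\eta=1$ on $[-1,\infty)$. Let $y_1(x)$ be the height at which $R=\ell$. We compare $\cN$ with
\[
\cN_\ell=\frac1\ell\int_0^{y_1}\eta(\psi/\Lambda)\,UU_{yy}\,dy+\int_{y_1}^\infty sU_{yy}\,dy .
\]

\emph{Step 1: a pointwise bound for $\cN_\ell$.} Integrate by parts twice in the first integral, and use \eqref{ibp1} in the second. The two boundary terms $(s\Omega)(y_1)$ cancel, and we get
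\begin{equation}\label{cap1}
\cN_\ell\le\frac23+\frac{s(y_1)^3}{3}-\frac1\ell\int_0^{y_1}\eta\,\Omega^2\,dy+\frac1{3\ell\Lambda^2}\int_0^{y_1}\eta''\,U^4\,dy .
\end{equation}
Here $s(y_1)\le M$. For $-2\Lambda<\psi<-\Lambda$ we have $U^2\le2\Lambda$ on both branches, by \eqref{slow} and \eqref{deflambda}. So the last term of \eqref{cap1} is at most $C\sqrt\Lambda/\ell=C/\sqrt K$.

Let $y_2$ be the point of the upper branch where $\psi=-\min\{Q,\Lambda\}$. Then $0\le U(y_2)\le\sqrt\Lambda$ by \eqref{deflambda}. On $[y_2,y_1]$ we have $\eta=1$, and
\[
\int_{y_2}^{y_1}U\,dy\le\tfrac12\ell^2+\Lambda\le\tfrac59\ell^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\tfrac23\ell^{3/2}\big(M^{3/2}-K^{-3/4}\big)_+\le\int_{y_2}^{y_1}U^{1/2}|\Omega|\,dy\le\Big(\tfrac59\ell^2\int_{y_2}^{y_1}\Omega^2\,dy\Big)^{1/2}.
\]
Hence $\ell^{-1}\int_{y_2}^{y_1}\Omega^2\,dy\ge\frac25M^3-\frac45K^{-3/2}$. Inserting this in \eqref{cap1}, we obtain
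\begin{equation}\label{cap2}
\cN_\ell\le\frac23+\frac{C_1}{\sqrt K}-\frac{M^3}{15}.
\end{equation}

\emph{Step 2: the difference is a derivative.} We have $\cN-\cN_\ell=\int_0^\infty g(\psi)UU_{yy}\,dy$, where
\[
g(\psi)=\big((2\psi)^{-1/2}-\ell^{-1}\big)1_{\{0<\psi<\ell^2/2\}}-\ell^{-1}\eta(\psi/\Lambda)1_{\{\psi<0\}} .
\]
Approximate $g$ in $L^1(\R)$ by smooth functions supported in a fixed compact set, and apply \eqref{flux} to their products with $H$. We may pass to the limit, because $|U|\,dy=|d\psi|$ on each of the two branches and $U_{yy}\in L^3_xL^\infty_y$. This gives
\begin{equation}\label{cap3}
\int_a^b(\cN-\cN_\ell)\,dx=\Big[\int_0^\infty g(\psi)HU\,dy\Big]_a^b=\Big[\frac\ell2P+Z\Big]_a^b,
\end{equation}
where
\[
Z=\frac12\int_0^\ell(U^+)^2\Big(1-\frac R\ell\Big)dR-\frac1{2\ell}\int_{-Q}^0\eta(\psi/\Lambda)\big((U^+)^2-(U^-)^2\big)\,d\psi .
\]
By \eqref{slow},
\[
Z(b)\le\tfrac14\ell^3M(b)^2+4c\Lambda^2/\ell\le\tfrac14\ell^3M(b)^2+\ell^3 .
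\]
At $x=a$, write $U_0=U^+(a,0)$. Again by \eqref{slow}, we have $(U^+)^2\ge U_0^2-c\ell^2$ for $0\le\psi\le\ell^2/2$, and $(U^+)^2\le U_0^2+4c\Lambda$ for $-2\Lambda\le\psi\le0$. Since $\Lambda/\ell\le\ell/4$,
\[
Z(a)\ge\frac\ell4(U_0^2-c\ell^2)-\frac\Lambda\ell(U_0^2+4c\Lambda)\ge-\ell^3 .
\]
Together with \eqref{cap2} and \eqref{cap3}, these bounds prove \eqref{capest}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Fix $K\ge18$ with $C_1/\sqrt K\le\frac1{25}$. Put $N=200(2K)^{3/2}$ and $c_0=c(N)$. We claim that for each $a\in I$ there is $b\in I$ such that
\begin{equation}\label{step}
b-a\ge\tfrac12N\lambda(a)^{3/2},\qquad \int_a^b\cN\,dx\le\tfrac34(b-a).
\end{equation}

\emph{Choice of the scale.} Let $x_0=a$. Given $x_j\in I$, put $\lambda_j=\lambda(x_j)$ and $J_j=[x_j,x_j+N\lambda_j^{3/2}]$. This interval lies in $I$ by Lemma \ref{lem:pers}. If $\max_{J_j}\lambda>2\lambda_j$, let $x_{j+1}$ be a point of $J_j$ where the maximum is attained. Otherwise we stop. Since $\lambda\le Q$ is bounded, we stop at some index $n$.

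Set $\Lambda=2\lambda_n$ and $\ell=\sqrt{K\Lambda}$, so that $|J_n|=200\ell^3$. On the interval $J_0\cup\dots\cup J_n$ we have $\lambda\le\Lambda$. On the same interval, Lemma \ref{lem:pers} gives
\[
|P-P(a)|\le c(\lambda_0+\dots+\lambda_n)\le c\Lambda .
\]

\emph{Choice of $b$.} Let $w(x)=1+(15\ell^3)^{-1}\int_a^xM^3$. There is a point $b$ in the right half of $J_n$ with $M(b)^2\le4w(b)$. Otherwise $w'>8w^{3/2}/(15\ell^3)$ on an interval of length $100\ell^3$. Then $w^{-1/2}$, which takes values in $(0,1]$, would decrease there by more than $1$.

For this $b$ we have $b-a\ge100\ell^3\ge\frac12N\lambda(a)^{3/2}$, and
\[
\frac14\ell^3M(b)^2-\frac1{15}\int_a^bM^3\,dx\le\ell^3 .
\]
So \eqref{capest} yields
\[
\int_a^b\cN\,dx\le\Big(\frac23+\frac1{25}\Big)(b-a)+4\ell^3\le\Big(\frac23+\frac2{25}\Big)(b-a),
\]
and \eqref{step} follows.

\emph{Conclusion.} Starting from any $a_0\in I$, iterate \eqref{step} to obtain $a_0<a_1<\cdots$ in $I$. Since $\lambda$ is bounded below on compact subsets of $I$, this sequence tends to the right endpoint of $I$. Sum \eqref{step}, and let $a_0$ tend to the left endpoint. As $\cN\in L^1(I)$, the proposition follows.
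\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proof}

We first check that, in both theorems, there is a dividing streamline and every separation interval $I$ is bounded and satisfies
\begin{equation}\label{pos}
\int_I\cD\,dx>0 .
\end{equation}

In Theorem \ref{thm:2} we have $|\omega(\cdot,0)|>\frac23$ almost everywhere on $\{h>0\}$. Since $\omega(\cdot,0)\in L^6(\R)$, this set has finite measure. Lemma \ref{lem:lc} gives $\cD\ge\frac13-\tau>0$ almost everywhere on it, and \eqref{pos} follows.

In Theorem \ref{thm:1}, take $c_0$ from Proposition \ref{prop:weak}. Let $h(x)$ be the unique positive zero of $\psi(x,\cdot)$ if $y_0(x)>0$, and let $h(x)=0$ otherwise. Then $\psi<0$ for $0<y<h$, and $\psi>0$ for $y>h$. Since $\psi$ is continuous, so is $h$, and it is a dividing streamline. On $\{h>0\}$ we have $\tau\le0$, so this set again has finite measure. Lemma \ref{lem:min} gives \eqref{weak} with $c=c_0$. Proposition \ref{prop:weak} then yields $\int_I\cD\,dx\ge\frac14|I|$, which proves \eqref{pos}.

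The rest of the argument is common to both theorems. Choose monotone sequences $x_n^\pm\to\pm\infty$ with $h(x_n^\pm)=0$, and put $J_n=(x_n^-,x_n^+)$. Then
\[
\int_{J_n}\cD\,dx=\int_{J_n\cap\{h=0\}}\cD\,dx+\sum_{I\subset J_n}\int_I\cD\,dx .
\]
By Lemma \ref{lem:att} and \eqref{pos}, both terms on the right are nonnegative and nondecreasing in $n$. By Proposition \ref{prop:drag}, their sum tends to zero. Hence there is no separation interval, and $\cD=0$ almost everywhere. Lemma \ref{lem:att} now gives $U=y$, that is, $[\omega,A]=[0,0]$. \qed

\appendix

\section{Proof of Lemma \ref{lem:reg}}\label{app:A}

The bounds on $\omega$ and the formula for $V$ below were observed in \cite{IM}.

(i) The assertion on $\omega$ holds for functions in $C_0^\infty(\overline{\R^2_+})$, and it is preserved under limits in $L^\infty_xL^1_y$. It implies the assertions on $u$, $U$, $\psi$ and $A$. The pressure is the Hilbert transform of $A_x\in H^{7/6}(\R)$. So $P\in H^{7/6}(\R)$ is continuous and vanishes at infinity. The antisymmetry of the Hilbert transform gives $\int A_xP\,dx=0$.

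(ii) The assertions on $\omega$ follow from
\[
\|\omega_y\|_{L^\infty_y}^2\le2\|\omega_y\|_{L^2_y}\|\omega_{yy}\|_{L^2_y},\qquad \|\omega\|_{L^\infty_y}^2\le2\|\omega_y\|_{L^\infty_y}\|\omega\|_{L^1_y}.
\]
Let $S=\omega_x-A_x\omega_y$ and $\Sigma=\int_y^\infty S\,dy'$. Then $|\Sigma|\le y^{-1/2}\|yS\|_{L^2_y}$, and Hardy's inequality gives $\|\Sigma\|_{L^2_y}\le2\|yS\|_{L^2_y}$. Since $u=A-\int_y^\infty\omega$, approximation of $\omega$ by smooth functions shows that
\begin{equation}\label{Ux}
U_x=A_x\Omega-\Sigma,\qquad V=-A_xU+\int_0^y\Sigma\,dy' .
\end{equation}
Therefore $|V|\le|A_x||U|+2\sqrt y\,\|yS\|_{L^2_y}$, which proves the bound on $V$. We also see that $U$, $\psi$ and $H$ belong to $H^1_{\rm loc}(\overline{\R^2_+})$, and that $\omega\in H^1_{\rm loc}(\R^2_+)$.

(iii) The weak formulation gives $T\Omega=\Omega_{yy}$ almost everywhere, and $\omega_y|_{y=0}=q$. Hence, for almost every $x$, the function $UU_x+V\Omega-U_{yy}+q$ is independent of $y$. By \eqref{Ux} and $|U|\le y\|\Omega\|_{L^\infty_y}$, it tends to $0$ as $y\to0$. This proves $TU=U_{yy}-q$. The other two identities follow from this one and from $\psi_x=-V$.

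(iv) By the product and chain rules in Sobolev spaces, $\p_x(UF)+\p_y(VF)=TF$ in $\R^2_+$. All products are locally integrable by (ii). Moreover, $TF$ is locally integrable up to the wall, and $VF\to0$ in $L^1_{\rm loc}(dx)$ as $y\to0$. Integration in $y$ gives \eqref{flux}. The last assertion holds because the divergence identity is local. \qed

\section{Proof of Lemma \ref{lem:min}}\label{app:B}

Let $\zeta=(-c-\Omega)_+$, so that $\zeta|_{y=0}=0$. Where $\zeta>0$, we have $|\omega|>1$ and $\zeta\le|\omega|$. Hence
\[
\int_0^\infty\zeta^2\,dy\le\|\omega\|_{L^1_y}\|\omega\|_{L^\infty_y}^6 ,
\]
and $\zeta\in L^2(\R^2_+)$.

Take $\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[-1,1]$, and apply \eqref{flux} to $F=\chi(\psi/M)^2\zeta^2$ with $M\ge1$. On the support of $\chi(\psi/M)$ we have $U^2\le CM$, where $C$ depends on the solution. An integration by parts gives
\[
\frac d{dx}\int_0^\infty\chi^2\zeta^2U\,dy=-2\int_0^\infty\chi^2\zeta_y^2\,dy-\frac4M\int_0^\infty\chi\chi'U\zeta\zeta_y\,dy\le-\int_0^\infty\chi^2\zeta_y^2\,dy+\frac CM\int_0^\infty\zeta^2\,dy .
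\]
Integrate in $x$ between points tending to $\pm\infty$ along which $\|\zeta(x,\cdot)\|_{L^2_y}\to0$. We obtain $\iint\chi^2\zeta_y^2\le CM^{-1}\|\zeta\|_{L^2}^2$. Letting $M\to\infty$ shows that $\zeta_y=0$, and so $\zeta=0$. \qed

\end{document}
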